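# Strongly Koszul toric rings: the Herzog–Hibi–Restuccia problem and Hanner polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every strongly Koszul toric ring has a quadratic Gröbner basis. This answers a question of Herzog, Hibi and Restuccia from 2000. We also determine the polytopes of these rings: up to affine isomorphism, they are exactly the faces of Hanner polytopes. As consequences, we classify the strongly Koszul toric rings that are generated by squarefree monomials, and those that define smooth projective varieties.

## 1. Introduction

Let $K$ be a field. A *configuration* is a finite nonempty set $A\subset\mathbb Z^d$ on which some linear form $\deg$ is identically $1$. Its toric ring is
$$K[A]=K[t^a: a\in A]=K[x_a:a\in A]/I_A .$$
Following Herzog, Hibi and Restuccia [HHR], we call $K[A]$, or $A$, *strongly Koszul* if for all $B\subset A$ and $a\in A\setminus B$ the ideal $(t^b:b\in B):t^a$ is generated by some of the monomials $t^c$, $c\in A$. As usual for toric rings, the property refers to the monomial generators.

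Strong Koszulness and the existence of a quadratic Gröbner basis each imply Koszulness. The paper that introduced the first condition asked whether it implies the second.

**Question** ([HHR, p. 166]). If $K[A]$ is strongly Koszul, does $I_A$ have a quadratic Gröbner basis?

### Previous results

Conca, De Negri and Rossi [CDR] asked the same question for all standard graded algebras. D'Alì [D] answered their question negatively, and recorded the toric question as open.

In the other direction, $K[A]$ is strongly Koszul if *all* reduced reverse lexicographic Gröbner bases of $I_A$ are quadratic [RR, EHH, MO]. D'Alì [D] extended this criterion to ideals with "tidy" Gröbner bases. Matsuda and Ohsugi [MO] showed that the criterion is not necessary. They also proved that strongly Koszul toric rings generated by squarefree monomials are compressed, and gave a Gröbner basis test for strong Koszulness in that case.

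Classifications were known within particular families: Hibi rings [HHR], edge rings [HMO], stable set rings [M] and cut rings [Sh].

### New results

Our first theorem answers the question affirmatively, with no normality or squarefreeness assumption.

**Theorem A.** *Let $A$ be strongly Koszul, and let $<$ be any total order on $\mathbb Z^d$ compatible with addition. For $v\in A+A$, let $v^-$ and $v^+$ be the least and greatest elements of $A\cap(v-A)$. Then the nonzero binomials*
$$x_ax_b-x_{(a+b)^-}\,x_{(a+b)^+}\qquad(a,b\in A)$$
*form the reduced Gröbner basis of $I_A$ for the degree reverse lexicographic order in which $x_a<x_b$ if and only if $a<b$.*

Our second theorem describes the geometry of these rings. The *join* of two polytopes is the convex hull of copies of them in skew affine subspaces. The *free sum* of positive-dimensional polytopes $Q=-Q$ and $Q'=-Q'$ is
$$Q\oplus Q'=\operatorname{conv}\big((Q\times0)\cup(0\times Q')\big).$$
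*Hanner polytopes* are those obtained from the segment $[-1,1]$ by products and free sums. Throughout, polytopes are considered up to affine isomorphism.

Call a polytope $P$ *face-antipodal* if for any two disjoint faces $F,G$ there is an affine function $f:P\to[0,1]$ with $f|_F=1$ and $f|_G=0$.

**Theorem B.** *For a nonempty polytope $P$, the following are equivalent.*

- *(a) $P\cong\operatorname{conv}(A)$ for some strongly Koszul configuration $A$.*
- *(b) $P$ is face-antipodal.*
- *(c) $P$ is obtained from points and Hanner polytopes by joins and products.*
- *(d) $P$ is a face of a Hanner polytope.*

For centrally symmetric polytopes, condition (b) characterizes Hanner polytopes, by theorems of Hanner [H] and Hansen–Lima [HL]. We use their result. The main new step is that a face-antipodal polytope without a centre of symmetry is a join or a product.

**Corollary C.** *Suppose $A$ is the vertex set of its convex hull, as happens when $K[A]$ is generated by squarefree monomials. Then $K[A]$ is strongly Koszul if and only if $\operatorname{conv}(A)$ is a face of a Hanner polytope. These rings are exactly those obtained from $K[x]$ by three operations:*

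1. *tensor product;*
2. *Segre product;*
3. *$(R,R')\mapsto (R\otimes R')/(t^z-t^{z'})$, where $R,R'$ have centrally symmetric polytopes of positive dimension, and each of $z,z'$ is the sum of two opposite vertices of the corresponding polytope.*

*The $h$-polynomial of each such ring has only real zeros.*

The last assertion does not follow from the existence of a quadratic Gröbner basis: it fails for some Hibi rings [St].

**Corollary D.** *Suppose $\operatorname{Proj}K[A]$ is smooth. Then $K[A]$ is strongly Koszul if and only if it is a Segre product of Veronese subrings of polynomial rings, with its usual monomial generators.*

Outside the settings of Corollaries C and D, we determine the polytopes but do not classify the configurations inside them. These need not be normal (Example 2.2).

## 2. Proof of Theorem A

Put $H=\mathbb NA$. For $u,v\in H$, write $u\mid v$ and say that $u$ *divides* $v$ if $v-u\in H$.

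In $K[A]$, the colon by a monomial commutes with sums of monomial ideals. So $A$ is strongly Koszul exactly when $(t^a)\cap(t^b)$ is generated in degree two for all $a\ne b$ in $A$ [HHR, Proposition 1.4]. Equivalently:

> **(SK)** If distinct $a,b\in A$ divide $u\in H$, there is $v\in H$ of degree two with $a\mid v$, $b\mid v$ and $v\mid u$.

Let $\mathcal G$ be the set of binomials in Theorem A. The map $c\mapsto v-c$ reverses the order of $A\cap(v-A)$, so $v^-+v^+=v$ and $\mathcal G\subset I_A$. If $a+b=v$ and $\{a,b\}\neq\{v^-,v^+\}$, then $a,b>v^-$. Hence $x_ax_b$ is the leading term of its binomial.

**Step 1: $\mathcal G$ generates $I_A$.** We show by induction on $\deg u$ that any two monomials $x_am$ and $x_bm'$ of multidegree $u$ are congruent modulo $(\mathcal G)$. This is clear in degree at most two, and follows by induction if $a=b$.

Otherwise (SK) gives $v=a+c=b+d$ dividing $u$, with $c,d\in A$. Let $m''$ be a monomial of multidegree $u-v$. Then
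$$x_am\equiv x_ax_cm''\equiv x_bx_dm''\equiv x_bm',$$
where the first and last congruences hold by induction.

**Step 2: cubic normal forms are unique.** Call a monomial *reduced* if no leading term of $\mathcal G$ divides it. If $x_ax_b$ is reduced and $a\le b$, then every $c\in A$ dividing $a+b$ satisfies $a\le c\le b$.

Let $x_{a_1}x_{a_2}x_{a_3}$ and $x_{b_1}x_{b_2}x_{b_3}$ be reduced monomials of the same multidegree $u$, with $a_1\le a_2\le a_3$ and $b_1\le b_2\le b_3$. There is an element $v$ of degree two that is divisible by $a_3$ and $b_1$ and divides $u$. This is (SK) if $a_3\ne b_1$, and otherwise we can take $v=a_2+a_3$.

The element $c=u-v\in A$ divides both $u-a_3=a_1+a_2$ and $u-b_1=b_2+b_3$. Therefore
$$b_2\le c\le a_2 .$$
By symmetry $a_2\le b_2$, so $a_2=b_2$. Now $x_{a_1}x_{a_3}$ and $x_{b_1}x_{b_3}$ are reduced quadratic monomials of the same multidegree, so they are equal. Thus the two cubic monomials coincide.

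**Step 3: Buchberger's criterion.** It suffices to consider two distinct members of $\mathcal G$ whose leading terms share a variable. Their S-polynomial is a difference of cubic monomials of the same multidegree. It reduces to a difference of reduced monomials of that multidegree, which is zero by Step 2. So $\mathcal G$ is a Gröbner basis. Its leading terms are distinct and its trailing terms are reduced, so it is the reduced Gröbner basis. ∎

**Corollary 2.1.** *If $A$ is strongly Koszul and $|A|\ge2$, then $\operatorname{depth}K[A]\ge2$.*

*Proof.* The variables $x_{\min A}$ and $x_{\max A}$ occur in no leading term of $\mathcal G$. So the quotient by the initial ideal has depth at least two, and hence so does $K[A]$. ∎

**Example 2.2.** Segre products of Veronese rings satisfy (SK). Indeed, start from the coordinatewise maximum of $a$ and $b$, and increase it, staying below $u$, until each block of coordinates has the required sum.

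In particular, $A_0=\{-3,-1,1,3\}\times\{1\}$ satisfies (SK), since it defines the twisted cubic. Let $e=(0,1)$, $A=A_0\cup\{e\}$ and $H_0=\mathbb NA_0$. Then $H=H_0\sqcup(e+H_0)$, the two parts being distinguished by the parity of the coordinate sum. For $a\in A_0$ and $w\in H_0$ we have $a\mid w+e$ if and only if $w-a\in H_0$, if and only if $a\mid w$. So (SK) holds in $H$ for pairs in $A_0$. For a pair $a,e$, take $v=a+e$ if $u\in e+H_0$, and $v=2e$ if $u\in H_0$.

Thus $A$ is strongly Koszul. It is not normal, because $(2,1)\notin H$. Hence one cannot ask for a squarefree initial ideal in Theorem A.

## 3. Strongly Koszul configurations have face-antipodal polytopes

In this section $A$ satisfies (SK). Part (i) of the next lemma is a form of [HHR, Corollary 1.5].

**Lemma 3.1.**

*(i) If $p,q\in H$ divide $u\in H$, there is $v\in H$ with $p\mid v$, $q\mid v$, $v\mid u$ and $\deg v\le\deg p+\deg q$.*

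*(ii) If $p,q\in H$ have no nonzero common divisor and $p-q=p'-q'$ with $p',q'\in H$, then $\deg p\le\deg p'$.*

*Proof.* (i) Induct on $\deg p+\deg q$. The claim is trivial if $p=0$, $q=0$ or $p=q$, and it is (SK) if $p,q$ are distinct elements of $A$. By symmetry we may now assume $p=a+p_1$ with $a\in A$ and $0\ne p_1\in H$.

By induction, $a$ and $q$ have a common multiple $w\mid u$ with $\deg w\le1+\deg q$. Again by induction, $p_1$ and $w-a$ have a common multiple $v_1\mid u-a$ of degree at most $\deg p+\deg q-1$. Take $v=v_1+a$.

(ii) Apply (i) to the divisors $p',q'$ of $u=p+q'=p'+q$. The resulting element $u-v$ divides both $p$ and $q$, so $u=v$. Hence $\deg p+\deg q'\le\deg p'+\deg q'$. ∎

**Proposition 3.2.** *The polytope $\operatorname{conv}(A)$ is face-antipodal.*

*Proof.* Let $F,G$ be disjoint nonempty faces, and put $p=\sum_{a\in A\cap F}a$ and $q=\sum_{a\in A\cap G}a$. For $N\geq1$, every element of $A$ dividing $Np$ lies in $F$, and every one dividing $Nq$ lies in $G$. So $Np$ and $Nq$ have no nonzero common divisor.

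Consider the linear program
$$\min\Big\{\sum_{a\in A}\lambda_a\ :\ \sum_{a\in A}(\lambda_a-\mu_a)a=p-q,\quad \lambda_a,\mu_a\ge0\Big\}.$$
It has a rational optimal solution. Clearing denominators and applying Lemma 3.1(ii) shows that its value is $\deg p$. By linear programming duality, there is a linear form $f$ with $0\le f\le1$ on $A$ and $f(p)-f(q)=\deg p$. This forces $f=1$ on $A\cap F$ and $f=0$ on $A\cap G$. ∎

## 4. Separation in face-antipodal polytopes

In Sections 4 and 5, $P$ is a face-antipodal polytope of positive dimension with vertex set $V$. We place $P$ in a hyperplane $\{\deg=1\}$ of a real vector space $E$ that it spans. Affine functions on $P$ then become linear forms on $E$. Let $C$ be the cone over $P$.

We identify faces with their vertex sets, and we count $\varnothing$ and $V$ as faces. The *carrier* of $p\in C$ is the smallest face of $P$ whose cone contains $p$.

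A *half* is a subset $s\subseteq V$ whose indicator function extends to a linear form, which we also denote by $s$. It is *proper* if $s\ne\varnothing,V$. Every half is a face. The complement $\bar s$ of a half is a half. So are disjoint unions of halves, and differences of nested halves.

An *atom* is the complement in $V$ of a facet.

**Every atom is a half.** Let $\varphi$ be the form that vanishes on a facet $F$ and has maximum $1$ on $P$. For a vertex $v\notin F$, face-antipodality gives a form $f:P\to[0,1]$ with $f(v)=1$ and $f|_F=0$. Necessarily $f=\varphi$, so $\varphi(v)=1$.

We will use the following consequences freely.

- The cone $C$ is defined by the inequalities $h\ge0$, where $h$ runs over the atoms. The atoms embed $P$ in a unit cube. A point of $P$ is a vertex if and only if all atoms take integer values on it.
- No atom contains a different atom.
- Every nonempty half contains an atom, since its complement lies in a facet. By induction, every half is a disjoint union of atoms.

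**Lemma 4.1 (translation).** *Let $a\ne b$ be vertices, and let $G$ be a face that meets every atom containing $b$ but not $a$. Then $c+a-b\in V$ for some vertex $c\in G$.*

*Proof.* Consider pairs $(p,r)$ with $p\in\operatorname{cone}(G)$, $r\in C$ and $r-p=a-b$. By hypothesis, the sum of the vertices of $G$ is a possible value of $p$. Choose a pair with $\deg p=\deg r$ minimal. This degree is positive because $a\ne b$.

The carriers of $p$ and $r$ are disjoint, since otherwise we could subtract a small multiple of a common vertex from both. So there is a form $f:P\to[0,1]$ with $f(r)=\deg r$ and $f(p)=0$. It gives
$$\deg p=f(r-p)=f(a)-f(b)\le1 .$$
For any atom $h$ containing $b$ but not $a$, it follows that
$$1\ge\deg p\ge h(p)=h(r)+1\ge1 .$$
Thus $h(p)=\deg p$, and $h$ contains the carrier of $p$.

Let $c\in G$ be a vertex of that carrier. Then $c+a-b$ has degree one, and every atom takes a nonnegative integer value on it. Hence it is a vertex. ∎

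**Lemma 4.2 (parallel pairs).** *If an atom $h$ contains vertices $a,c$, then $a-c=b-d$ for some vertices $b,d\notin h$.*

*Proof.* We may assume $a\ne c$. An atom containing $c$ but not $a$ differs from $h$, so it meets the facet $\bar h$. Lemma 4.1 gives $d\in\bar h$ with $b=d+a-c\in V$. Then $h(b)=0$. ∎

**Lemma 4.3 (separation).** *For any disjoint faces $F,G$ there is a half $s$ with $F\subseteq s$ and $s\cap G=\varnothing$.*

*Proof.* We may assume that both faces are nonempty. Choose a form $f:P\to[0,1]$ with $f|_F=1$ and $f|_G=0$ that is fractional at as few vertices as possible. Enlarge $F$ and $G$ to the faces $\{f=1\}$ and $\{f=0\}$.

Suppose $0<f(v)<1$ for a vertex $v$. Let $F'$ be the smallest face containing $F$ and $v$. By face-antipodality and the choice of $f$, the face $F'$ contains a vertex $g\in G$. Every facet containing $F\cup\{v\}$ then contains $g$. In other words, $F$ meets every atom containing $g$ but not $v$.

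Lemma 4.1 gives $c\in F$ with $c+v-g\in V$. But $f(c+v-g)=1+f(v)>1$, a contradiction. So $f$ is a half. ∎

**Lemma 4.4 (interpolation).** *If $k,k',h$ are halves with $k\cap k'\cap h=\varnothing$, there is a half $s$ with*
$$k\cap k'\subseteq s\subseteq k\cup k',\qquad s\cap h=\varnothing .$$

*Proof.* The form $k+k'+h$ is at most $2$ on $P$. The face where it equals $2$ is disjoint from the face $\bar k\cap\bar k'$. Let $t$ be a half containing the first face and missing the second. Then $k\cap k'\subseteq t\subseteq k\cup k'$, so $s=k+k'-t$ is also a half between $k\cap k'$ and $k\cup k'$. At a vertex of $h\cap(k\cup k')$ we have $k+k'=1$ and $t=1$, hence $s=0$. ∎

**Proposition 4.5.** *The set $V$, embedded in a unit cube by the atoms, is a strongly Koszul configuration. Its semigroup is*
$$\mathbb NV=\{u\in E: h(u)\in\mathbb N\text{ for all atoms }h\}.$$

*Proof.* The description of the semigroup is the standard argument for compressed polytopes (compare [Su]). Suppose $u\ne0$ belongs to the right-hand side and $c$ is a vertex of its carrier. Every atom $h$ containing $c$ has $h(u)\ge1$, so $u-c$ also belongs to the right-hand side. Induction on $\sum_hh(u)$ proves the equality. It also shows that every vertex of the carrier of $u$ divides $u$.

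Now let distinct vertices $a,b$ divide $u$. For every atom $h$ containing $b$ but not $a$, we have $h(u-a)=h(u)\ge1$. So the carrier of $u-a$ meets all these atoms. By Lemma 4.1 it contains a vertex $c$ with $d=c+a-b\in V$. Since $c\mid u-a$, the element $v=a+c=b+d$ divides $u$. This is (SK). ∎

## 5. The decomposition theorem

**Theorem 5.1.** *A face-antipodal polytope $P$ of positive dimension is centrally symmetric, or is a join or a product of two of its nonempty proper faces.*

*Proof.* Let $\Gamma$ be the graph whose nodes are the atoms, with two atoms adjacent when they are disjoint. It has no isolated nodes, since the complement of an atom contains an atom.

### Step 1. $\Gamma$ has no induced path on four nodes

Suppose $h_1,h_2,h_3,h_4$ is such a path. Choose vertices
$$a\in h_1\cap h_4,\qquad c\in h_1\cap h_3,\qquad c'\in h_2\cap h_4 .$$
By Lemma 4.2, there are vertices $b,d\notin h_1$ and $b',d'\notin h_4$ with
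$$a-c=b-d,\qquad a-c'=b'-d'.$$
Since $h_4(a-c)=1$ and $h_3(a-c)=-1$, we have $b\in h_4$ and $d\in h_3$. Similarly $b'\in h_1$ and $d'\in h_2$. Consider the faces
$$F=\bar h_1\cap(h_3\cup h_4),\qquad G=\bar h_4\cap(h_1\cup h_2).$$
Then $b,d,c'\in F$ and $b',d',c\in G$, while $F\cap G\subseteq h_2\cap h_3=\varnothing$. A half $s$ containing $F$ and missing $G$ satisfies both
$$s(a)=s(c)+s(b)-s(d)=0\quad\text{and}\quad s(a)=s(c')+s(b')-s(d')=1 .$$
This is a contradiction.

### Step 2. Splitting a component

By Seinsche's theorem [Se], a connected graph with at least two nodes and no induced path on four nodes has disconnected complement. So each connected component $X$ of $\Gamma$ splits into nonempty parts $Y,Z$ such that the sets
$$y=\bigcup_{h\in Y}h,\qquad z=\bigcup_{h\in Z}h$$
are disjoint.

Take an atom in $X$ and partition its complement into atoms. This partitions $V$ into members of $X$. Those in $Y$ must have union $y$, and those in $Z$ must have union $z$. Hence $y$ and $z$ are complementary proper halves.

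If $\Gamma$ is connected, the embedding by atoms sends $y$ into $\mathbb R^Y\times0$ and $z$ into $0\times\mathbb R^Z$. Then $P$ is the join of the faces $y$ and $z$. From now on, assume that $\Gamma$ is disconnected.

### Step 3. The centrally symmetric case

Suppose every component has two nodes. Then the complement of each atom is an atom.

Let $a$ and $c$ be the vertices maximizing and minimizing a generic linear form. The vector $a-c$ has no other expression as a difference of vertices. By Lemma 4.2, no atom contains both $a$ and $c$. Applying this to $h$ and $\bar h$ gives $h(a+c)=1$ for every atom $h$.

For $x\in P$ we therefore have $h(a+c-x)=1-h(x)\ge0$ for every atom $h$, so $a+c-x\in P$. Thus $P$ is centrally symmetric.

It remains to show that $P$ is a product if some component has at least three nodes.

### Step 4. Colours

Let $s$ be a proper half. Every atom in $s$ is adjacent to every atom in $\bar s$, so all these atoms lie in one component of $\Gamma$. Call this component the *colour* of $s$. Proper halves that are nested or disjoint have the same colour. In particular, proper halves of different colours always meet. We need a stronger statement.

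> **(1)** A nonempty intersection $F$ of proper halves of one colour meets every proper half $h$ of another colour.

Split the first colour as $Y\sqcup Z$, as in Step 2. Pick $a\in F$, and say $a\in y$. Replacing each half defining $F$ by an atom inside it that contains $a$, we may assume $F=k_1\cap\dots\cap k_n$ with all $k_i\in Y$. Then
$$F\cup z=\bigcap_i(k_i\cup z)$$
is a face.

If $F\cap h=\varnothing$, this face is disjoint from the face $y\cap h$. Let $s$ be a half containing $F\cup z$ and missing $y\cap h$. Then $s\setminus z$ is a nonempty half contained in $y$ and disjoint from $h$. So $y$ and $h$ have the same colour, a contradiction. This proves (1).

### Step 5. Triples of colours

A *quadruple* is a list $(t_1,t_2,t_3,t_4)$ of proper halves of four different colours with $t_1+t_2+t_3+t_4=2$ on $V$. The four complements then also form a quadruple.

> **(2)** If proper halves $t_1,t_2,h$ of three different colours have empty intersection, there is a quadruple $(t_1,t_2,t_3,t_4)$ with $t_3\supseteq h$.

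Lemma 4.4 gives a half $s$ between $t_1\cap t_2$ and $t_1\cup t_2$ that misses $h$. The half $s'=t_1+t_2-s$ lies between the same two sets. Both $s$ and $s'$ are proper, because $t_1\cap t_2$ and $\bar t_1\cap\bar t_2$ are nonempty. Put $t_3=\bar s$ and $t_4=\bar s'$. Then $\sum t_i=2$ on $V$, and $t_3\supseteq h$ has the colour of $h$.

Suppose $t_4$ has the colour of $t_i$, where $\{i,j,l\}=\{1,2,3\}$. The sets $t_i\cap t_4\cap t_j$ and $\bar t_i\cap\bar t_4\cap\bar t_j$ are empty. By (1), so are $t_i\cap t_4$ and $\bar t_i\cap\bar t_4$. Thus $t_4=\bar t_i$, and hence $t_l=\bar t_j$. This is impossible, since $t_j$ and $t_l$ have different colours. This proves (2).

> **(3)** In a quadruple, all eight halves $t_i,\bar t_i$ are atoms.

First we show that if $t_1$ is not an atom, then neither is $\bar t_2$. Write $t_1=p\sqcup q$ with $p,q$ nonempty halves. Since $p\cap t_3\cap t_2=\varnothing$, Lemma 4.4 gives a half $s\subseteq\bar t_2$ with
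$$\varnothing\ne p\cap t_3\subseteq s\subseteq p\cup t_3 .$$
The nonempty set $q\cap t_4$ misses $t_2$, $t_3$ and $p$, so it lies in $\bar t_2\setminus s$. Hence $\bar t_2$ is not an atom.

The same implication holds for any two distinct indices, and for the complementary quadruple. Applying it repeatedly shows that either all eight halves are atoms or none is.

Suppose none is, and take an atom $p\subset t_1$. By (2), applied to $p,t_2,t_3$, some quadruple contains both the atom $p$ and the non-atom $t_2$. We have just seen that this is impossible. This proves (3).

### Step 6. The product case

Fix a component $X$ with at least three nodes. If $h$ and $\bar h$ are both atoms, they form a whole component of $\Gamma$. So by (3), the colour $X$ occurs in no quadruple.

> **(4)** Let $k_1,\dots,k_n$ be proper halves of colours other than $X$, with nonempty intersection. Then this intersection meets every proper half $h$ of colour $X$.

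We induct on $n$. The case $n=1$ is known. For $n=2$, use (1) if $k_1$ and $k_2$ have the same colour, and (2) otherwise.

Let $n\ge3$, and suppose the claim fails. By Lemma 4.3, some half $s$ contains $k_1\cap k_2$ and misses $k_3\cap\dots\cap k_n\cap h$. The latter set is nonempty by induction, so $s$ is proper. If $s$ has colour $X$, then $k_1\cap k_2\cap\bar s=\varnothing$ contradicts the case $n=2$. Otherwise $s,k_3,\dots,k_n$ contradict the case $n-1$. This proves (4).

Now let $a,b$ be any vertices. Let $F$ be the intersection of the atoms in $X$ containing $a$, and let $G$ be the intersection of the atoms outside $X$ containing $b$. If these faces were disjoint, there would be a proper half $s$ with $F\subseteq s$ and $G\subseteq\bar s$. By (4), $s$ cannot have colour $X$. By (1), it cannot have any other colour. So there is a vertex $c\in F\cap G$.

The complement of an atom is a union of atoms of the same colour. It follows that $h(c)=h(a)$ for all $h\in X$, and $h(c)=h(b)$ for all atoms $h\notin X$. Therefore the embedding
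$$x\longmapsto\big((h(x))_{h\in X},\ (h(x))_{h\notin X}\big)$$
maps $V$ onto the Cartesian product of its two projections. Each projection has at least two points, since $\Gamma$ is disconnected and atoms are nonconstant. So $P$ is a product of two positive-dimensional polytopes, each isomorphic to a proper face of $P$. ∎

## 6. The classification theorems

We use the following classical result.

**Theorem 6.1** (Hanner, Hansen–Lima). *A centrally symmetric polytope of positive dimension is face-antipodal if and only if it is a Hanner polytope.*

This combines two statements about the *3.2 intersection property* of a normed space, which says that any three pairwise intersecting closed balls have a common point. Hanner [H] proved that a finite-dimensional real normed space has this property if and only if any two disjoint faces of its unit ball lie in distinct parallel supporting hyperplanes; see also [L]. Hansen and Lima [HL] proved that these spaces are exactly those built from $\mathbb R$ by $\ell_1$-sums and $\ell_\infty$-sums.

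**Proof of Theorem B.** All four conditions hold for a point. In positive dimension, Propositions 3.2 and 4.5 give (a)⇔(b).

Faces of face-antipodal polytopes are face-antipodal. So (b)⇒(c) follows from Theorems 5.1 and 6.1 by induction on dimension, and (d)⇒(b) follows from Theorem 6.1.

For (c)⇒(d), let $F,F'$ be faces of Hanner polytopes $Q,Q'$. Replacing $Q$ and $Q'$ by their products with a segment, we may assume both faces are proper. Then $F\times F'$ is a face of $Q\times Q'$, and the join of $F$ and $F'$ is a face of $Q\oplus Q'$. ∎

**Proof of Corollary C.** The ring $K[A]$ and property (SK) depend only on the affine dependencies among the points of $A$. So the first assertion follows from Theorem B and Proposition 4.5.

On vertex configurations, joins give tensor products and products give Segre products. A segment is the join of two points. In view of Theorems B and 6.1, the description of the rings will follow once we identify free sums with operation 3.

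Let $Q,Q'$ be Hanner polytopes, with vertex semigroups $H\subset E$ and $H'\subset E'$. The vertex semigroup of $Q\oplus Q'$ is the image of $H\times H'$ in $(E\oplus E')/\mathbb R(z,-z')$. Suppose two elements have the same image, say
$$(u,u')-(w,w')=\tau(z,-z'),\qquad\tau\ge0 .$$
An atom of $Q$ takes the value $1$ on $z$, so $\tau$ is an integer. The corresponding binomial is $t^wt^{u'}(t^{\tau z}-t^{\tau z'})$, a multiple of $t^z-t^{z'}$. So the ring of $Q\oplus Q'$ is $(R\otimes R')/(t^z-t^{z'})$.

Finally, we show by induction that the $h$-polynomials have only real nonpositive zeros. Operation 1 multiplies the $h$-polynomials. Operation 3 divides out a nonzerodivisor of degree two, so it gives $(1+T)h_R(T)h_{R'}(T)$.

For operation 2, Proposition 4.5 shows that the Hilbert functions of our rings are Ehrhart polynomials in all degrees $n\ge0$. The Segre product multiplies these polynomials. For a polynomial $p$, define $W(p)$ by
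$$\sum_{n\ge0}p(n)T^n=\frac{W(p)}{(1-T)^{\deg p+1}} .$$
Wagner [W] proved that if $W(p)$ and $W(q)$ have only real nonpositive zeros, then so does $W(pq)$. This completes the induction. ∎

**Proof of Corollary D.** Segre products of Veronese rings are strongly Koszul by Example 2.2.

Conversely, suppose $A$ is strongly Koszul, $|A|\ge2$, and $X_A=\operatorname{Proj}K[A]$ is smooth. Use the affine lattice generated by $A$. Then $P=\operatorname{conv}(A)$ is simple, and the primitive edge vectors at each vertex form a lattice basis.

By Proposition 3.2 and Section 4, $P$ is affinely isomorphic to a $0/1$-polytope. Every simple $0/1$-polytope is a product of simplices [KW]. Placing a vertex at the origin, we can therefore write
$$P=\prod_i\operatorname{conv}(0,\,m_{i1}e_{i1},\dots,m_{in_i}e_{in_i}),$$
where the $e_{ij}$ form a lattice basis and the $m_{ij}$ are positive integers. Smoothness at the vertex $m_{ij}e_{ij}$ forces $m_{ik}$ to divide $m_{ij}$ for every $k$. So $m_{ij}$ depends only on $i$, and $P$ is a product of dilated standard simplices.

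By Corollary 2.1, $K[A]$ has depth at least two. Hence $K[A]_1=H^0(X_A,\mathcal O(1))$, which means that $A$ contains every lattice point of $P$. Thus $K[A]$ is a Segre product of Veronese rings. ∎
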